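\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\HM}[1]{{}_{#1}\mathsf{Mod}^H}
\newcommand{\cotensor}{\mathbin{\square}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Simple partial comodules and subcentral idempotents]{The dimensions in which simple partial comodules come from subcentral idempotents}
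\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf 2020 Mathematics Subject Classification}: 16T05, 16T15, 16D60.\\
{\bf Key words and phrases:} partial comodule, coideal subalgebra, dilation, Hopf module.}

\begin{abstract}
Batista, Hautekiet, Saracco and Vercruysse proved that every $1$-dimensional partial comodule over a Hopf algebra with bijective antipode is obtained from a central idempotent of a right coideal subalgebra. We determine exactly how far this extends. Over $\CC$, their construction and its mirror image give all simple partial comodules of dimension $n$, over all weakly finite Hopf algebras with bijective antipode, if and only if $n\in\{1,2,3,5,7,11,19,23\}$. Without weak finiteness the list is $\{1,2,3\}$, and without any hypothesis it is $\{1\}$. The original construction alone fails in dimension $2$ over a semisimple Hopf algebra, and can fail in dimension $1$ if the antipode is not surjective. We also disprove the conjecture that the construction preserves simplicity.
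\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Partial comodules over a Hopf algebra $H$ were defined in \cite{ABCQV} by dualizing the partial representations of \cite{ABV15}. For a finite group, each simple partial module is built from a subset of the group and an irreducible representation of its stabilizer \cite{DZ}. Batista, Hautekiet, Saracco and Vercruysse \cite{BHSV} proposed a Hopf algebraic version of this description. They call a nonzero idempotent $e\in H$ \emph{subcentral} if it is central in the right coideal subalgebra $A_e$ that it generates. For every right comodule $W$ over the coalgebra $H/HA_e^+$ they obtain a partial comodule
\[
W\cotensor He,\qquad w\ot x\mapsto w\ot x_{(1)}e\ot x_{(2)} .
\]
We call a partial comodule \emph{right standard} if it is isomorphic to one of these with $W$ simple.

The main theorem of that paper \cite[Theorem D]{BHSV} says that $1$-dimensional partial comodules are right standard when the antipode is bijective. Its authors conjecture that $W\cotensor He$ is simple whenever $W$ is simple and $A_e$ is finite-dimensional \cite[Conjecture A]{BHSV}, and that all finite-dimensional simple partial comodules are right standard \cite[Conjecture B]{BHSV}. They verify the first conjecture for finite group algebras, and the second for duals of finite group algebras and for some Hopf algebras of dimension at most $8$. The $1$-dimensional case is studied further in \cite{CDHM}, and is closely related to the group-like projections of \cite{CKS}.

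In this article we find the exact range of validity of \cite[Theorem D]{BHSV}. The construction has a mirror image, namely
\[
W\cotensor eH,\qquad w\ot x\mapsto w\ot ex_{(1)}\ot x_{(2)},
\]
where $W$ is now a right comodule over $H/A_e^+H$. If the antipode is bijective, this is just the original construction for $H^{\op}$. We say \emph{left standard} for the partial comodules obtained in this way from a simple $W$, and \emph{standard} for those which are left or right standard. Recall that an algebra is \emph{weakly finite} if one-sided invertible square matrices over it are invertible. Finite-dimensional, noetherian and commutative algebras have this property.

\begin{alphthm}\label{th:A}
Let $H$ be a Hopf algebra over a field $k$ and let $M$ be a simple partial $H$-comodule of finite dimension $n$.
\begin{enumerate}[(i)]
\item If $n=1$, then $M$ is left standard, with $\dim W=1$.
\item If $k$ is algebraically closed, the antipode is bijective and $n\leq3$, then $M$ is standard.
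\item If $k$ is algebraically closed, the antipode is bijective, $H$ is weakly finite and $n\in\{5,7,11,19,23\}$, then $M$ is standard.
\end{enumerate}
\end{alphthm}

Part (i) needs no hypothesis on the antipode, and applied to $H^\op$ it gives back \cite[Theorem D]{BHSV}. No dimension can be added to any of the three parts.

\begin{alphthm}\label{th:B}
Let $k=\CC$. For each class of Hopf algebras below, the table lists exactly those $n$ for which all simple partial comodules of dimension $n$, over all members of the class, are standard.
\begin{center}\upshape
\begin{tabular}{ll}
Hopf algebras & $n$\\ \hline
arbitrary & $1$\\
with bijective antipode & $1,2,3$\\
weakly finite with bijective antipode & $1,2,3,5,7,11,19,23$\\
finite-dimensional semisimple & $1,2,3,5,7,11,19,23$
\end{tabular}
\end{center}
\end{alphthm}

The mirror image cannot be dispensed with, and both conjectures above are false.

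\begin{alphthm}\label{th:C}
Let $k=\CC$.
\begin{enumerate}[(i)]
\item Some Hopf algebra has a $1$-dimensional partial comodule that is not right standard.
\item For every $n\geq2$, some semisimple Hopf algebra has a simple partial comodule of dimension $n$ that is not right standard. For $n=2$ it can be chosen of dimension $24$.
\item There is a Hopf algebra $H$ with bijective antipode and a subcentral idempotent $e\in H$ with $\dim A_e=6$, such that $W\cotensor He$ is not simple for the trivial $1$-dimensional comodule $W$.
\end{enumerate}
\end{alphthm}

The proofs rest on the comodule version of the dilations of \cite{ABV19}. The dilation of a partial comodule carries two commuting algebras of operators, which play the role of the two base algebras of the Hopf algebroid in \cite{ABV15}. Roughly speaking, the partial comodule is left or right standard when the first or the second of them has a character. In the weakly finite case both algebras are Frobenius by results of Skryabin \cite{Sk07}, and a Frobenius algebra without characters has dimension $4s+9t$ with $s,t\geq0$. The numbers $2,3,5,7,11,19,23$ are the primes that are not of this form.

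Section \ref{se:prelim} fixes notation and collects what we need about Hopf modules. In Section \ref{se:dil} we construct dilations and give a necessary and a sufficient condition for being left standard. Theorem \ref{th:A} is proved in Section \ref{se:small}. Sections \ref{se:ss}, \ref{se:nwf} and \ref{se:antipode} treat in turn semisimple Hopf algebras, Hopf algebras that are not weakly finite, and Hopf algebras whose antipode is not surjective. Together they prove Theorems \ref{th:B} and \ref{th:C}.

\section{Preliminaries}\label{se:prelim}

We work with a Hopf algebra $(H,\Delta,\epsilon,S)$ over a field $k$ and use Sweedler's notation. Comodules are right comodules unless stated otherwise. The \emph{legs} of $x\in Y\ot H$ are the elements $(\id\ot\varphi)(x)$ with $\varphi\in H^*$. A \emph{character} of an algebra is a unital algebra map to $k$. An ideal or subalgebra of a comodule algebra is \emph{costable} if it is a subcomodule.

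\subsection{Partial comodules}
If $M$ is finite-dimensional, a linear map $\rho\colon M\to M\ot H$ is given by a \emph{matrix} $r\in\End(M)\ot H$, through $\rho(m)=r(m\ot1)$. We let $\Delta$, $\epsilon$ and $S$ act on the second tensorand of $r$, put $\bar r=Sr$, and use subscripts to indicate positions in a tensor power of $H$. The axioms (PCM1)--(PCM3) of a partial comodule \cite{ABCQV,BHSV} then read
\begin{equation}\label{eq:axioms}
\epsilon r=\id,\qquad (\Delta r)_{12}\,\bar r_2=r_1r_2\bar r_2,\qquad r_1\big((S\ot\id)\Delta r\big)_{12}=r_1\bar r_1r_2 .
\end{equation}
The matrix $U$ of a (global) comodule satisfies $\Delta U=U_1U_2$ and $SU=U^{-1}$.

For a subcentral idempotent $e$, the algebra $A_e$ is generated by the legs of $\Delta(e)$, see \cite[Lemma 2.2]{BHSV} and its proof.

\subsection{Hopf modules}
Let $B$ be an $H$-comodule algebra. We write $\HM B$ for the category of left $B$-modules $X$ with an $H$-coaction such that $\rho(bx)=\rho(b)\rho(x)$. In such a Hopf module,
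\begin{align}
b_{(0)}x\ot b_{(1)}&=(bx_{(0)})_{(0)}\ot(bx_{(0)})_{(1)}S(x_{(1)}),\label{eq:legs}\\
bx_{(0)}\ot x_{(1)}&=(b_{(0)}x)_{(0)}\ot S^{-1}(b_{(1)})(b_{(0)}x)_{(1)},\label{eq:ann}
\end{align}
the second identity requiring $S$ to be bijective. By \eqref{eq:legs}, a subcomodule that is stable under $b$ (or killed by $b$) is stable under (or killed by) all legs of $\rho(b)$.

Suppose that $S$ is bijective and that $X,Y$ are finite-dimensional comodules. Then
\begin{equation}\label{eq:hom}
f_{(0)}(x)\ot f_{(1)}=f(x_{(0)})_{(0)}\ot S^{-1}(x_{(1)})f(x_{(0)})_{(1)}
\end{equation}
defines the unique coaction on $\Hom_k(X,Y)$ for which the evaluation $X\ot\Hom_k(X,Y)\to Y$ is colinear. The following standard facts are immediate from \eqref{eq:hom}. If $X,Y\in\HM B$, then $\Hom_B(X,Y)$ is a subcomodule. If $B$ is finite-dimensional, then $\Hom_k(B,Y)$ is a Hopf module for $(bf)(a)=f(ab)$; in particular so is $B^*$. If moreover $Y\in\HM B$, then $y\mapsto(a\mapsto ay)$ embeds $Y$ in this Hopf module.

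Let $A\subseteq H$ be a right coideal subalgebra, $A^+=A\cap\ker\epsilon$, and let $\pi\colon H\to\bar H=H/A^+H$ be the quotient coalgebra. Cotensor products are taken over $\bar H$. For an $\bar H$-comodule $W$, we have $W\cotensor H\in\HM A$, with action and coaction on the second tensorand. For $X\in\HM A$, the space $\bar X=X/A^+X$ is an $\bar H$-comodule and
\[
\eta_X\colon X\to\bar X\cotensor H,\qquad x\mapsto\overline{x_{(0)}}\ot x_{(1)}
\]
is a morphism of Hopf modules, natural in $X$. If $A=A_e$, then $W\cotensor eH=e(W\cotensor H)$.

We will use the following results of Skryabin. Statements about right Hopf modules are turned into statements about left ones by passing to $H^\op$.

\begin{theorem}[{\cite[Proposition 3.7 and Theorems 3.5, 4.2, 6.1]{Sk07}}]\label{th:Sk}
Let $H$ be weakly finite with bijective antipode.
\begin{enumerate}[(i)]
\item Let $B$ be a finite-dimensional $H$-comodule algebra with a maximal ideal that contains no nonzero costable ideal. Then $B$ is Frobenius, and for every finite-dimensional $X\in\HM B$ there is $b\geq1$ such that $X^{\oplus b}$ is a free $B$-module.
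\item Let $A\subseteq H$ be a finite-dimensional right coideal subalgebra. Then all objects of $\HM A$ are free $A$-modules, and $W\mapsto W\cotensor H$ is an equivalence from $\bar H$-comodules to $\HM A$.
\end{enumerate}
\end{theorem}

\section{Dilations and standard partial comodules}\label{se:dil}

\subsection{Dilations}
Let $N$ be a finite-dimensional comodule with matrix $U$. The map $\delta(f)=U(f\ot1)U^{-1}$ makes $\End(N)$ a comodule algebra, over which $N$ is a Hopf module. The next definition and lemma dualize those of \cite{ABV19}.

\begin{definition}
Let $T$ be an idempotent operator on $N$. The pair $(N,T)$ is a \emph{dilation} if $T\ot1$ commutes with $\delta(T)$. It is \emph{minimal} if $TN$ generates the comodule $N$ and $\ker T$ contains no nonzero subcomodule. It is \emph{simple} if $T\neq0$ and the only $T$-stable subcomodules are $0$ and $N$.
\end{definition}

\begin{lemma}\label{le:dil}
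If $(N,T)$ is a dilation, then $M=TN$ is a partial comodule by $m\mapsto Tm_{(0)}\ot m_{(1)}$. Every finite-dimensional partial comodule comes from a minimal dilation, unique up to isomorphism. A dilation is simple if and only if it is minimal and $M$ is simple.
\end{lemma}

\begin{proof}
Write $T=ip$ with $i\colon M\to N$, $p\colon N\to M$ and $pi=\id$, and put $r=pUi$. For any idempotent $T$ we have, in $\End(M)\ot H^{\ot3}$,
\begin{equation}\label{eq:two}
\begin{aligned}
pU_1\,T\,\delta(T)_2\,U_3i&=r_1r_2\big((S\ot\id)\Delta r\big)_{23},\\
pU_1\,\delta(T)_2\,T\,U_3i&=(\Delta r)_{12}\,\bar r_2r_3 .
\end{aligned}
\end{equation}
For a dilation these two elements are equal. Applying $\epsilon$ to the third or to the first copy of $H$ gives \eqref{eq:axioms}.

Conversely, given $(M,\rho)$, let $N$ be the subcomodule of $(M\ot H,\id\ot\Delta)$ generated by $\rho(M)$. It is finite-dimensional. Take $i=\rho$ and $p=\id\ot\epsilon$, so that $pUi$ is the matrix of $\rho$. The images of the legs of $Ui$ span $N$, and the legs of $pU$ have no common kernel. By \eqref{eq:axioms}, both lines of \eqref{eq:two} equal $r_1r_2\bar r_2r_3$. Hence $T\ot1$ commutes with $\delta(T)$, and $(N,T)$ is a minimal dilation. Any minimal dilation is identified with this one by $x\mapsto Tx_{(0)}\ot x_{(1)}$.

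A simple dilation is minimal, since subcomodules containing $TN$ or contained in $\ker T$ are $T$-stable. If $M'\subseteq M$ is a partial subcomodule, the subcomodule $N'$ that it generates satisfies $TN'=M'\subseteq N'$. So $M$ is simple if the dilation is. Finally, let $(N,T)$ be minimal with $M$ simple, and let $N'\neq0$ be a $T$-stable subcomodule. Then $TN'$ is a nonzero partial subcomodule, so $M\subseteq N'$ and $N'=N$.
\end{proof}

We attach the following objects to a dilation $(N,T)$. Let $V\subseteq\End(N)$ be the space of legs of $\delta(T)$, and let $B$ be the unital subalgebra generated by $V$. Let $B'$ be the unital subalgebra generated by the legs of $U^{-1}(T\ot1)U$. Finally, put
\[
R=TB,\qquad R'=TB' .
\]

\begin{lemma}\label{le:B}
Let $(N,T)$ be a dilation and $M=TN$.
\begin{enumerate}[(i)]
\item $B$ is the smallest costable subalgebra of $\End(N)$ containing $T$. The algebras $B$ and $B'$ commute and $T$ is central in both. Thus $R$ and $R'$ are direct factors of $B$ and $B'$, and they are commuting unital subalgebras of $\End(M)$.
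\item Every $T$-stable subcomodule is stable under $B$ and $B'$.
\item If $S$ is bijective, then $(N,T)$ is also a dilation over $H^\op$, and passing to $H^\op$ exchanges $B$ and $B'$. Moreover, $M$ is right standard over $H$ if and only if it is left standard over $H^\op$.
\item Let $(N,T)$ be simple and let $J\neq0$ be a costable ideal of $B$. Then $JN=N$. If $S$ is bijective, then $J$ kills no nonzero element of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $V$ is the subcomodule generated by $T$, and it commutes with $T$. For $b\in B$, the element $\delta(b)\in B\ot H$ therefore commutes with $T\ot1$. Equivalently, $b\ot1$ commutes with $U^{-1}(T\ot1)U$. Applying $\epsilon$ to the latter element shows that $T\in B'$.

(ii) If $N'$ is a subcomodule, then $U$ and $U^{-1}$ preserve $N'\ot H$.

(iii) If $U=\sum_lf_l\ot h_l$, then the coaction on $\End(N)$ over $H^\op$ is $\delta^\op(T)=\sum f_lTf_m\ot S^{-1}(h_m)h_l$. Hence $S\delta^\op(T)=U^{-1}(T\ot1)U$. The last assertion follows from the definitions.

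(iv) $JN$ is a nonzero Hopf submodule. By \eqref{eq:ann}, the annihilator of $J$ in $N$ is a Hopf submodule too, and it is proper.
\end{proof}

\begin{remark}\label{rk:source}
Let $D$ be a comodule algebra, $e\in D$ a central idempotent and $N\in\HM D$ finite-dimensional. Then $D\to\End(N)$ is a map of comodule algebras. So $(N,e)$ is a dilation, and $B$ is the image of the smallest costable subalgebra of $D$ containing $e$. The computation \eqref{eq:two} can be read as one with operators on $N\ot H^{\ot3}$, and then it applies to $N$ of any dimension. In particular, $W\cotensor eH$ is a partial comodule for every $H$.
\end{remark}

\subsection{A necessary condition}

\begin{proposition}\label{pr:nec}
Let $M\neq0$ be a finite-dimensional partial comodule with minimal dilation $(N,T)$, and suppose that $M\cong W\cotensor eH$. Then there are an isomorphism of comodule algebras $B\cong A_e$ sending $T$ to $e$, and an embedding of Hopf modules $N\to W\cotensor H$ sending $M$ onto $W\cotensor eH$. In particular, $B$ has a character that does not vanish on $V$.
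\end{proposition}

\begin{proof}
Let $I\subseteq H$ be a nonzero right coideal and $Z\subseteq W\ot H$ a nonzero subcomodule. Then $\epsilon(I)\neq0$ and $(\id\ot\epsilon)(Z)\neq0$, so $IZ\neq0$.

Let $N_0\subseteq W\cotensor H$ be the subcomodule generated by $W\cotensor eH$. It is finite-dimensional and stable under $e$, hence under $A_e$ by \eqref{eq:legs}. A subcomodule of $N_0$ killed by $e$ is killed by the right coideal generated by $e$, so it is zero. Thus $(N_0,e)$ is the minimal dilation of $M$, and $A_e$ maps onto $B$. The kernel is a right coideal which kills $N_0$, so it is zero as well. The required character is the restriction of $\epsilon$, because $\epsilon(e_{(1)})e_{(2)}=e\neq0$.
\end{proof}

\subsection{A sufficient condition}
Let $(N,T)$ be a simple dilation of $M$. Suppose that $\chi$ is a character of $B$ such that
\begin{equation}\label{eq:chi}
\chi(T)=1\qquad\text{and}\qquad(\ker\chi)N\neq N .
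\end{equation}
The map $B\to H$, $b\mapsto\chi(b_{(0)})b_{(1)}$, is a morphism of comodule algebras. Its kernel is a costable ideal inside $\ker\chi$, so it vanishes by Lemma \ref{le:B}(iv). We may therefore identify $B$ with a right coideal subalgebra $A$ of $H$. Then $T$ becomes a subcentral idempotent $e$ with $A_e=A$, the character $\chi$ becomes $\epsilon$, and $R=eA$. For every $X\in\HM A$, the map $\eta_X$ restricts to a morphism of partial comodules
\begin{equation}\label{eq:eta}
eX\to\bar X\cotensor eH .
\end{equation}

\begin{proposition}\label{pr:suff}
Let $S$ be bijective and let $M$ be a finite-dimensional simple partial comodule. If the algebra $R$ of its minimal dilation is self-injective and has a character, then $M$ is left standard.
\end{proposition}

\begin{proof}
A faithful module over a self-injective algebra is a generator. So the character of $R$, viewed as a character of $B$, satisfies \eqref{eq:chi}. We make the identifications above.

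\emph{Step 1: the map \eqref{eq:eta} is bijective for every $X$.} This is the usual descent argument for split extensions, compare \cite{Bichon}. The left $H$-linear map
\[
\beta\colon H\ot_AX\to\bar X\ot H,\qquad h\ot x\mapsto\overline{x_{(0)}}\ot hx_{(1)}
\]
has inverse $\bar x\ot h\mapsto hS^{-1}(x_{(1)})\ot x_{(0)}$, and $\beta(1\ot x)=\eta_X(x)$. Using it for $X$ and for $H$, we get a bijection
\[
H\ot_AH\ot_AX\to\bar X\ot\bar H\ot H,\qquad g\ot h\ot x\mapsto\overline{x_{(0)}}\ot\pi(h_{(1)}x_{(1)})\ot gh_{(2)}x_{(2)} .
\]
Since $R$ is an injective right $A$-module, there is a right $A$-linear map $s\colon H\to R$ with $s(1)=e$. If $x\in eX$ and $\eta_X(x)=0$, then $1\ot x=0$, and applying $s$ gives $x=ex=0$.

Now let $\zeta=\sum_lh_l\ot x_l$ be such that $\beta(\zeta)\in\bar X\cotensor eH$. Then $e\zeta=\zeta$. By the second bijection, the cotensor condition says that $\sum h_l\ot1\ot x_l=\sum1\ot h_l\ot x_l$. Apply $s$ to the first factor and multiply the result into the second. We obtain $1\ot\sum s(h_l)x_l=e\zeta=\zeta$, which proves surjectivity.

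\emph{Step 2: the choice of $W$.} Embed $N$ in the Hopf module $I=\Hom_k(A,N)$, and let $W$ be the image of $\bar N$ in $\bar I$. Then $W$ is the kernel of $\bar I\to\overline{I/N}$. By Step 1 and left exactness of the cotensor product, $\eta_I$ maps $M=eN$ isomorphically onto $W\cotensor eH$. As $\epsilon(e)=1$, it follows that $\id\ot\epsilon$ maps $W\cotensor eH$ onto $W$. Also $W\neq0$.

\emph{Step 3: $W$ is simple.} Every simple right $R$-module embeds in $R$, so there is $0\neq\Lambda\in R$ with $\Lambda A^+=0$. The $R$-module $eI$ is injective, hence projective. Consequently $\{y\in I\mid\Lambda y=0\}=A^+I$, since the same statement holds with $R$ or $(1-e)I$ in place of $I$.

Let $W_0\subseteq W$ be a subcomodule and let $y\in N$ satisfy $0\neq\bar y\in W_0$. Then $0\neq\Lambda y\in eI$, so $\eta_I(\Lambda y)=\overline{y_{(0)}}\ot\Lambda y_{(1)}$ is nonzero. It lies in $W_0\ot eH$, because $h\mapsto\Lambda h$ factors through $\pi$. Hence $W_0\cotensor eH$ is a nonzero partial subcomodule of $W\cotensor eH\cong M$, and the two are equal. Applying $\id\ot\epsilon$ gives $W_0=W$.
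\end{proof}

\section{Partial comodules of small dimension}\label{se:small}

In this section $M$ is a simple partial comodule of finite dimension $n$, and $(N,T)$ is its minimal dilation.

\subsection{Dimension one}

\begin{proof}[Proof of Theorem \ref{th:A}(i)]
Here $R=k$, and $bT=\chi(b)T$ defines a character satisfying \eqref{eq:chi}. After identifying $B$ with $A=A_e$ we have $A^+=(1-e)A$. So $M\to\bar N$ is bijective, and $\pi\colon eH\to\bar H$ is an isomorphism of left $\bar H$-comodules. Therefore $\bar N$ and $\bar N\cotensor eH$ are both $1$-dimensional. The morphism $M\to\bar N\cotensor eH$ is nonzero, as one sees by applying $\id\ot\epsilon$, so it is an isomorphism.
\end{proof}

\subsection{Dimensions two and three}
For the rest of the section, $k$ is algebraically closed and $S$ is bijective.

\begin{lemma}\label{le:trace}
Let $R_0$ be a direct factor of $B$. If $R_0$ is local, then it is self-injective. Moreover, $R_0$ is not the algebra of upper triangular $2\times2$ matrices.
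\end{lemma}

\begin{proof}
Let $J$ be the image of the evaluation $B^*\ot\Hom_B(B^*,B)\to B$. It is a costable two-sided ideal. Its component $J_0$ in $R_0$ is the sum of the images of all module maps $R_0^*\to R_0$. If $J_0=R_0$, then $R_0$ is a direct summand of a sum of copies of $R_0^*$, so it is self-injective.

Suppose that $R_0$ is local or is the triangular algebra. Then $J_0\neq0$: in the first case a simple quotient of $R_0^*$ embeds in $R_0$, and in the second case there is a nonzero projective injective module. Let $N_0=R_0N$, a faithful $R_0$-module. By Lemma \ref{le:B}(iv), $J_0N_0=N_0$ and $J_0$ kills no nonzero element of $N_0$. In the local case, Nakayama's lemma gives $J_0=R_0$.

The triangular algebra is not self-injective, so there $J_0$ lies in one of the two maximal ideals $m_{11}R_0$ and $R_0m_{22}$, where the $m_{ij}$ are the matrix units. The first possibility gives $J_0N_0\subseteq m_{11}N_0\neq N_0$. The second gives $J_0m_{11}N_0=0$. Both are contradictions.
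\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}(ii)]
If $R'$ is local, then it has a character, and it is self-injective by Lemma \ref{le:trace} for $H^\op$. By Proposition \ref{pr:suff} for $H^\op$, $M$ is right standard.

Otherwise $R'$ contains a nontrivial idempotent, and since $n\leq3$ it contains one of rank $1$. As $R$ commutes with it, $R\subseteq k\times\Mat_{n-1}(k)$. So $R$ has a character, and $R\cong R_0$ or $R\cong k\times R_0$, where $R_0$ is the image of $R$ in $\Mat_{n-1}(k)$. Up to isomorphism, $R_0$ is one of $k$, $k\times k$, $k[x]/(x^2)$, $\Mat_2(k)$ and the triangular algebra. The last is excluded by Lemma \ref{le:trace} and the others are self-injective. By Proposition \ref{pr:suff}, $M$ is left standard.
\end{proof}

\subsection{Weakly finite Hopf algebras}
The positive integers that are not of the form $4s+9t$ with $s,t\geq0$ are
\begin{equation}\label{eq:gaps}
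1,\ 2,\ 3,\ 5,\ 6,\ 7,\ 10,\ 11,\ 14,\ 15,\ 19,\ 23 .
\end{equation}

\begin{lemma}\label{le:49}
The dimension of a Frobenius algebra $F$ without characters is of the form $4s+9t$ with $s,t\geq0$.
\end{lemma}

\begin{proof}
We may assume that $\dim F<24$. Then the simple modules have dimension $2$, $3$ or $4$. Let $f$ be an idempotent lifting the unit of the product of all factors $\Mat_3(k)$ of $F/\mathrm{rad}\,F$, and let $f'=1-f$. The simple modules of $fFf$ have dimension $3$, and those of $f'Ff'$ have even dimension. Taking composition series of bimodules, we see that $\dim fFf$ is divisible by $9$, $\dim f'Ff'$ by $4$, and $\dim fFf'$ by $2$. Since $F\cong F^*$ as left modules, $\dim fF=\dim Ff$, and so $\dim fFf'=\dim f'Ff$. Hence $\dim F-\dim fFf$ is divisible by $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}(iii)]
Choose a maximal ideal $P$ of $B$ with $PN\neq N$. By Lemma \ref{le:B}(iv) it contains no nonzero costable ideal. By Theorem \ref{th:Sk}(i), $R$ is Frobenius and $M^{\oplus b}\cong R^{\oplus a}$ for some $a,b\geq1$. The same argument over $H^\op$ shows that $R'$ is Frobenius. In view of Proposition \ref{pr:suff}, it suffices to prove that $R$ or $R'$ has a character. Suppose that neither has.

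By the Krull--Schmidt theorem we may take $a$ and $b$ coprime, and then $M\cong Q^{\oplus a}$ and $R\cong Q^{\oplus b}$ for some $R$-module $Q$. Thus
\[
n=\dim\Hom_R(R,M)=ab\,\dim\End_R(Q).
\]
Recall that $n$ is prime. If $\End_R(Q)=k$, then $b=1$ or $a=1$. In the first case $R=k$, and in the second $R'\subseteq\End_R(M)=k$, contrary to our assumption. Hence $a=b=1$ and $n=\dim R$. This contradicts Lemma \ref{le:49}, because $n$ occurs in \eqref{eq:gaps}.
\end{proof}

\section{Semisimple examples}\label{se:ss}

From now on $k=\CC$. Let a finite group $F$ act on a finite group $X$ by automorphisms. We write $\one_x$ and $\one_O$ for the indicator functions of an element and of a subset of $X$. In this section $H$ is the smash product $k^X\rtimes kF$, in which $f\one_xf^{-1}=\one_{f(x)}$, with the tensor product coalgebra structure. It is a semisimple Hopf algebra.

\subsection{Composite dimensions}
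The first family is obtained by tensoring a $1$-dimensional partial comodule with global comodules on both sides, an operation studied for partial modules in \cite{BHV}.

\begin{proposition}\label{pr:ab}
Suppose that the elements $f(x)x^{-1}$ generate $X$, and that $X$ has irreducible representations of dimensions $a$ and $b$. Then $H$ has a simple partial comodule of dimension $ab$, whose minimal dilation satisfies $1\in V$ and
\[
B\cong\Mat_a(k)\ot kF,\qquad B'\cong\Mat_b(k)\ot kF .
\]
It is not left standard if $a>1$, and not right standard if $b>1$.
\end{proposition}

\begin{proof}
Let $(Z,\sigma)$ and $(Z',\sigma')$ be the two representations. They are $H$-comodules, with matrices $\sum_x\sigma(x)\ot\one_x$ and $\sum_x\sigma'(x)\ot\one_x$. Let $N$ be the tensor product of comodules $Z\ot kF\ot Z'$, and let $T$ be multiplication by $|F|^{-1}\sum_ff$ on the middle factor. Denote left and right multiplication by $f$ on $kF$ by $\lambda_f$ and $\mu_f$. Then
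\begin{align*}
U(T\ot1)U^{-1}&=\frac1{|F|}\sum_{f,x}\big(\sigma(f(x)x^{-1})\ot\lambda_f\ot\id\big)\ot f\one_x,\\
U^{-1}(T\ot1)U&=\frac1{|F|}\sum_{f,x}\big(\id\ot\mu_f\ot\sigma'(x^{-1}f(x))\big)\ot\one_xf^{-1}.
\end{align*}
All legs commute with $T$, so $(N,T)$ is a dilation. The terms with $x=1$ provide all $\lambda_f$ and all $\mu_f$. By the hypothesis and Burnside's theorem,
\[
B=\End(Z)\ot\lambda(kF)\ot\id,\qquad B'=\id\ot\mu(kF)\ot\End(Z').
\]
By Lemma \ref{le:B}(ii), a $T$-stable subcomodule has the form $Z\ot I\ot Z'$ for an ideal $I$ of $kF$. Corestriction along the Hopf algebra map $\epsilon\ot\id\colon H\to kF$ shows that $I$ is $F$-graded, so $I=0$ or $I=kF$. Hence the dilation is simple, and $\dim TN=ab$. The last assertion follows from Proposition \ref{pr:nec} for $H$ and $H^\op$.
\end{proof}

Every pair $(a,b)$ occurs. Indeed, the hypothesis holds when $X=F$ is a perfect group acting on itself by conjugation. The perfect group $SL_2(\mathbb F_5)$ has irreducible representations of dimensions $1$, $2$ and $3$, the alternating group $A_{d+1}$ has one of dimension $d$ for $d\geq4$, and we can take the product of two such groups.

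\begin{proof}[Proof of Theorem \ref{th:C}(ii)]
Take $(a,b)=(1,n)$. For $n=2$ we can use the quaternion group $X=Q_8$, with $F=C_3$ permuting $i,j,k$ cyclically.
\end{proof}

\subsection{Prime dimensions}

\begin{proposition}\label{pr:prime}
Let $n=4s+9t$ be prime, with $s,t\geq0$. Then some semisimple Hopf algebra has a simple partial comodule of dimension $n$ that is not standard.
\end{proposition}

\begin{proof}
Note that $s\geq1$ and that $t$ is odd. Let $X=S_{12}$, and let $\alpha,\beta\in X$ have cycle types $(6,1^6)$ and $(3^2,2^3)$. They are not conjugate, but $\alpha^d$ and $\beta^d$ are conjugate for $d=2,3$. Hence the permutation $\theta(x)=\alpha x\beta^{-1}$ of $X$ has no fixed point, but has an orbit $O_2$ of size $2$ and an orbit $O_3$ of size $3$.

Fix $m>\max(s,t)$. Let $F=\langle f\rangle$ be cyclic of order $6m$, acting by $f(x)=\beta x\beta^{-1}$. Let $D$ be the skew group algebra generated by $k^X$ and an element $u$ with $u^{6m}=1$ and $u\one_xu^{-1}=\one_{\theta(x)}$. It has no character, since $\theta$ has no fixed point. Because $\theta(xy)=\theta(x)f(y)$, it is an $H$-comodule algebra by
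\[
\rho(\one_x)=\sum_{yz=x}\one_y\ot\one_z,\qquad\rho(u)=u\ot f .
\]
A subcomodule of $D$ has the form $\bigoplus_l\Phi_lu^l$, where each $\Phi_l\subseteq k^X$ is stable under right translations. In particular, if it contains some $\one_xu^l$, then it contains $u^l$. So $D$ has no costable left ideals besides $0$ and $D$.

For $d=2,3$ the element $\one_{O_d}u^d$ is central, and $\one_{O_d}D\cong\Mat_d(k)^{6m/d}$. If $\zeta$ is a primitive $6m$-th root of unity, the units of these matrix factors are
\[
e_{d,j}=\frac d{6m}\sum_{l=0}^{6m/d-1}\zeta^{-djl}\,\one_{O_d}u^{dl},\qquad0\leq j<6m/d .
\]
Put $e=\sum_{j<s}e_{2,j}+\sum_{j<t}e_{3,j}$, so that $\dim eD=n$. We claim that the smallest costable subalgebra $D_0$ containing $e$ is $D$.

The coefficient of $u^0$ in $e$ is $(2s\one_{O_2}+3t\one_{O_3})/6m$. Since $2s\neq3t$, both $\one_{O_2}$ and $\one_{O_3}$ lie in $D_0$. The algebra $D_0\cap k^X$ is stable under right translations, so it consists of the functions that are constant on the right cosets of some subgroup. The order of this subgroup divides $2$ and $3$, whence $k^X\subseteq D_0$. The coefficients of $u^2$ and $u^3$ in $e$ are nonzero, because $\sum_{j<s}\zeta^{-2j}\neq0$ and $\sum_{j<t}\zeta^{-3j}\neq0$. Hence $u^2,u^3\in D_0$, which proves the claim.

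By Remark \ref{rk:source} and Lemma \ref{le:B}(ii), $(D,e)$ is a simple dilation with $B\cong D$. The same remark for the $H^\op$-comodule algebra $D^\op$ gives $B'\cong D^\op$. By Proposition \ref{pr:nec}, $eD$ is not standard.
\end{proof}

An integer $n\geq1$ outside $\{1,2,3,5,7,11,19,23\}$ is either composite or a prime not listed in \eqref{eq:gaps}. So Theorem \ref{th:A} and Propositions \ref{pr:ab} and \ref{pr:prime} prove the last two rows of Theorem \ref{th:B}.

\section{Hopf algebras that are not weakly finite}\label{se:nwf}

\subsection{Prescribing Hopf modules}
We need Hopf modules of small dimension that are not projective. Skryabin \cite{Sk25} constructs non-projective Hopf modules over finite-dimensional Hopf subalgebras. The next lemma is a version for coideal subalgebras. We follow his strategy of finding an infinite-dimensional representation through a sequence of successive inverses.

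\begin{lemma}\label{le:real}
Let $K$ be a finite-dimensional Hopf algebra over $\CC$ and $C\subseteq K$ a right coideal subalgebra. Let $G_1,G_2$ be finite-dimensional left $C$-modules, each with a direct summand isomorphic to $C$. Then $K$ embeds in a Hopf algebra $H$ with bijective antipode such that $G_1$ and $G_2$ underlie objects of $\HM C$.
\end{lemma}

\begin{proof}
We treat one module $G=C\oplus Y$. For two modules one adjoins two families of generators, and uses the same representation of $K$ for both.

For an algebra $\mathcal B$, let $\cdot_j$ denote the product of $\End(G)\ot\mathcal B$ if $j$ is even, and that of $\End(G)\ot\mathcal B^\op$ if $j$ is odd. The free Hopf algebra with bijective antipode on a matrix coalgebra \cite{Sch} is generated by the entries of matrices $U^{(j)}=S^jU^{(0)}$, $j\in\mathbb Z$. Its relations say that $U^{(j+1)}$ is the $\cdot_j$-inverse of $U^{(j)}$. Take its coproduct with $K$, and give $G$ the coaction with matrix $U^{(0)}$. The equations expressing that the action $C\ot G\to G$ is colinear span a coideal. Let $H$ be the quotient by the ideal generated by the images of this coideal under all $S^j$. So we impose the relations
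\begin{equation}\label{eq:rel}
U^{(j)}\cdot_j(c\ot1)=\big(c_{(1)}\ot S^j(c_{(2)})\big)\cdot_jU^{(j)},\qquad c\in C,\ j\in\mathbb Z .
\end{equation}
Then $H$ is a Hopf algebra with bijective antipode and $G\in\HM C$. It remains to find a representation of $H$ that is faithful on $K$.

Let $\mathcal B$ be the algebra of bounded operators on $K\oplus\ell^2(\mathbb N)$. Embed $K$ in $\mathcal B$ by the regular representation on $K$ and the trivial one on $\ell^2$. Let $L_j\subseteq\End(G)\ot\mathcal B$ be the closed subspace of solutions of the $j$-th relations \eqref{eq:rel}. For $\sum v\ot b\in\End(G)\ot\mathcal B$, the antipode axiom shows that the conditions
\[
\sum cv\ot b=\sum vc_{(1)}\ot bc_{(2)}\qquad\text{and}\qquad\sum vc\ot b=\sum c_{(1)}v\ot bS(c_{(2)}),
\]
each for all $c\in C$, are equivalent. Hence a $\cdot_0$-invertible element lies in $L_0$ if and only if its inverse lies in $L_1$. The same holds for $\cdot_j$, $L_j$ and $L_{j+1}$, as one sees by composing the embedding of $K$ with $S^j$.

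Put $d=\dim K$ and $m=d\dim G/\dim C$. Let $\sigma$ be the class of the unilateral shift of $\ell^2$ modulo compact operators, which is invertible, and put
\[
\Sigma=\mathrm{pr}_C\ot\sigma^{d-m}+\mathrm{pr}_Y\ot\sigma^d .
\]
It has the same inverse for both products. Let $\Omega_j$ be the closed affine subspace of $L_j$ formed by the elements whose class modulo compact operators is $\Sigma^{(-1)^j}$. We claim that $\Omega_j$ contains a $\cdot_j$-invertible element.

Let $j$ be even. An element of $L_j$ is a bounded intertwiner from the action $c\ot1$ on $G\ot(K\oplus\ell^2)$ to the action $c_{(1)}\ot S^j(c_{(2)})$. The twist of the regular $K$-module by $S^j$ is again regular. So for the second action, $G\ot K$ is a Hopf module over $(K,C)$, and it is free of rank $m$ by Theorem \ref{th:Sk}(ii). The source and the target are therefore
\[
\big(C\ot(\CC^d\oplus\ell^2)\big)\oplus\big(Y\ot(\CC^d\oplus\ell^2)\big)\qquad\text{and}\qquad\big(C\ot(\CC^m\oplus\ell^2)\big)\oplus\big(Y\ot\ell^2\big).
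\]
Matching the standard bases of the multiplicity spaces in their natural order gives an invertible intertwiner of class $\Sigma$. For odd $j$, transposition identifies $\mathcal B^\op$ with the bounded operators on $K^*\oplus\ell^2$. Here $K^*$, with $K$ acting through $S^j$, is regular because $K$ is Frobenius. So the same construction applies. Since transposition inverts $\sigma$, the resulting element has class $\Sigma^{-1}$. This proves the claim.

Thus each of $\Omega_j$ and $\Omega_{j+1}$ contains a $\cdot_j$-invertible element $U$. If $U'$ lies in the same affine space, then $U'-U$ is compact, so $U+z(U'-U)$ is $\cdot_j$-invertible for all $z\in\CC$ outside a discrete set. Hence $\cdot_j$-inversion is a homeomorphism between dense open subsets of $\Omega_j$ and $\Omega_{j+1}$. For each $l$, the elements $U^{(0)}\in\Omega_0$ for which $U^{(-l)},\dots,U^{(l)}$ are all defined therefore form a dense open set. By Baire's theorem these sets have a common point, which gives the required representation.
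\end{proof}

\subsection{A comodule algebra that is not self-injective}
Let $\omega$ be a primitive cube root of unity and let $K$ be the small quantum group of $\mathfrak{sl}_2$ at $\omega$. It is generated by $g,x,y$ with
\[
g^3=1,\quad x^3=y^3=0,\quad gx=\omega xg,\quad yg=\omega gy,\quad yx-\omega xy=(1-\omega)(1-g^2),
\]
and has basis $g^ix^jy^l$ with $0\leq i,j,l\leq2$. The element $g$ is grouplike, and $\Delta(v)=v\ot g+1\ot v$ for $v=x,y$. Put $z=x+y+2g$. Then $\Delta(z)=z\ot g+1\ot(x+y)$, so $C=\CC[z]$ is a right coideal subalgebra. It belongs to a family described in \cite{SS}.

The relations give $(x+y)^3=3(x+y)$, and the six products of $g,x,y$ in all orders add up to $3(g-1)$. The remaining mixed terms of $z^3$ cancel, so $z^3=3z+2$. Thus $z$ has minimal polynomial $(z-2)(z+1)^2$, and $C\cong\CC\times\CC[\tau]/(\tau^2)$ with $\tau=(z-2)(z+1)$. The unit of the first factor is $p=(z+1)^2/9$. With $w=x+y+1$ we have
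\[
9\Delta(p)=z^2\ot g^2+z\ot(gw+wg)+1\ot w^2,
\]
so the legs of $\Delta(p)$ span $C$. Let $L$ be the $1$-dimensional $C$-module on which $z$ acts as $-1$. It is killed by $p$ and $\tau$.

Fix $b_1,b_2\geq1$ and put $G_0=C$ and $G_i=C\oplus L^{\oplus b_i}$ for $i=1,2$. Choose $H\supseteq K$ by Lemma \ref{le:real}, so that $G=G_0\oplus G_1\oplus G_2\in\HM C$. Let $E=\End_C(G)$, where maps are written \emph{on the right}. By \eqref{eq:hom} it is an $H$-comodule algebra. It is the direct sum of the subcomodules $E_{ij}=\Hom_C(G_i,G_j)$, and $E_{00}\cong C$ as a comodule algebra. The element $p$ acts as a central idempotent of $E$, and each $pE_{ij}$ is $1$-dimensional. Let $Y_{ij}=E_{i0}E_{0j}$ be the space of maps that factor through a free module. Every composite $L\to C\to L$ vanishes, so for $i,j\in\{1,2\}$
\begin{equation}\label{eq:dims}
\dim Y_{ij}=3+b_i+b_j,\qquad\dim E_{ij}=3+b_i+b_j+b_ib_j .
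\end{equation}

\begin{lemma}\label{le:E}
\begin{enumerate}[(i)]
\item $(1-p)E$ contains no nonzero subcomodule.
\item $Y_{ij}$ is the subcomodule generated by $pE_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z\subseteq(1-p)E$ be a subcomodule. Then $GZ$ is a subcomodule of $G$ killed by $p$. By \eqref{eq:legs} it is killed by all of $C$, so $GZ=0$ and $Z=0$.

(ii) The subcomodule generated by an ideal is an ideal. This follows from \eqref{eq:ann} and from the identity $a_{(0)}b\ot a_{(1)}=(ab_{(0)})_{(0)}\ot(ab_{(0)})_{(1)}S(b_{(1)})$. So the subcomodule generated by $pE$ is an ideal containing $E_{00}$. On the other hand, $EE_{00}E=\bigoplus Y_{ij}$ is a costable ideal containing $pE$. Hence the two coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}(iii)]
Take $b_1=1$ and $A=E_{11}$. By \eqref{eq:dims}, $\dim A=6$ and $A=\CC1\oplus Y_{11}$. Let $\chi$ be the character of $A$ given by $ap=\chi(a)p$. The comodule algebra map $a\mapsto\chi(a_{(0)})a_{(1)}$ is injective by Lemma \ref{le:E}(i), so we may view $A$ as a right coideal subalgebra of $H$. By Lemma \ref{le:E}(ii), its central idempotent $e=1-p$ satisfies $A_e=A$. For the trivial comodule $W$, the partial comodule $W\cotensor He$ contains $Ae$, which has dimension $5$. It therefore has the proper partial subcomodule $Y_{11}e$, of dimension $4$.
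\end{proof}

\begin{remark}
No such example exists when $H$ is weakly finite with bijective antipode. If $A_e$ is finite-dimensional and $W$ is simple, then $W\cotensor H$ is a simple Hopf module by Theorem \ref{th:Sk}(ii). So $(W\cotensor H,e)$ is a simple dilation by \eqref{eq:legs}, and $W\cotensor eH$ is simple. For $W\cotensor He$ one passes to $H^\op$.
\end{remark}

\begin{proposition}\label{pr:nwf}
For every $n\geq4$, some Hopf algebra with bijective antipode has a simple partial comodule of dimension $n$ that is not standard.
\end{proposition}

\begin{proof}
Choose $b_1,b_2\geq1$ with $b_1+b_2=n-2$. Put $N=Y_{12}$ and $X=E_{12}$, both objects of $\HM{E_{11}}$, and let $T$ be multiplication by $1-p$. By Lemma \ref{le:E}, a nonzero $T$-stable subcomodule of $N$ contains the line $pE_{12}$, and so equals $N$. Thus $(N,T)$ is a simple dilation, and $M=TN$ has dimension $n$.

The smallest costable subalgebra of $E_{11}$ containing $1-p$ is $A=\CC1+Y_{11}$. The kernel of its action on $N$ is a costable ideal that does not contain $p$, so it is zero by Lemma \ref{le:E}(i). Hence $B\cong A$.

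Suppose that $M\cong W\cotensor eH$ with $W$ simple. By Proposition \ref{pr:nec} we may identify $A$ with $A_e$ and $1-p$ with $e$, and there is an embedding of Hopf modules $\phi\colon N\to W\cotensor H$. We will extend $\phi$ to $X$.

Let $f\in A$ be the projection of $G_1$ onto its summand $C$. Then $fAf\cong C$ and $Y_{11}=AfA$. The counit does not vanish on the right coideal $Y_{11}$, so $\epsilon(f)=1$. One of the elements $p,\tau\in fAf$, call it $\Lambda$, satisfies $\Lambda c=\epsilon(c)\Lambda$ for all $c\in fAf$. Since $p$ and $\tau$ kill $L$, we have $\Lambda fA(1-f)=0$, and therefore $\Lambda A^+=0$.

Both $1-f$ and $fA(1-f)=\Hom_C(C,L^{\oplus b_1})$ lie in $A^+$. So $A^+X$ contains $\Hom_C(L^{\oplus b_1},G_2)$ and $\Hom_C(C,L^{\oplus b_2})$. The remaining summand $\Hom_C(C,C)$ of $X$ lies in $N$. It is a cyclic $fAf$-module, and $\Lambda$ does not kill it. It follows that $\dim\bar X=1$, that $N\to\bar X$ is onto, and that $A^+X=\{v\in X\mid\Lambda v=0\}$.

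The map $\psi=(\id\ot\epsilon)\phi\colon N\to W$ is $\bar H$-colinear and satisfies $\phi(v)=\psi(v_{(0)})\ot v_{(1)}$. It is nonzero, hence onto. If $\psi(v)=0$, then $\psi(v_{(0)})\ot\pi(v_{(1)})=0$. As $h\mapsto\Lambda h$ factors through $\pi$, we get $\phi(\Lambda v)=\psi(v_{(0)})\ot\Lambda v_{(1)}=0$, so $\Lambda v=0$. Thus $N\to\bar X$ factors through $\psi$. Since $W$ is simple, the induced map $W\to\bar X$ is an isomorphism, and under it $\eta_X$ extends $\phi$.

The kernel of $\eta_X$ is a Hopf submodule that meets $N$ trivially. As $pX\subseteq N$, it is killed by $p$, so it is zero by Lemma \ref{le:E}(i). Therefore $(1-p)X$ embeds in $W\cotensor eH\cong M$. This is impossible, since $\dim(1-p)X=n+b_1b_2$. So $M$ is not left standard.

This argument uses only the algebra $E$, its decomposition, the idempotent $p$ and Lemma \ref{le:E}. The lemma also holds for the $H^\op$-comodule algebra $E^\op$. Since $C$ is commutative and the modules $G_i$ are self-dual, transposition is an anti-automorphism of $E$ that fixes $p$ and exchanges $E_{ij}$ with $E_{ji}$. So the same argument, with the indices $1$ and $2$ exchanged, shows that $M$ is not left standard over $H^\op$.
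\end{proof}

Together with Theorem \ref{th:A}(ii), this proves the second row of Theorem \ref{th:B}. Among our counterexamples, only this one uses the requirement that $W$ be simple.

\section{Hopf algebras whose antipode is not surjective}\label{se:antipode}

For $x\in He$ we have $\rho^2(x)=x_{(1)}e_{(1)}e\ot x_{(2)}e_{(2)}\ot x_{(3)}$. Applying $S$ to the middle tensorand and multiplying it into the last one gives $xe_{(1)}e\ot S(e_{(2)})$. Hence the matrix $r$ of a finite-dimensional right standard partial comodule $M$ satisfies
\begin{equation}\label{eq:imS}
\bar rr\in\End(M)\ot S(H).
\end{equation}

\begin{lemma}\label{le:q}
There is a Hopf algebra $H$ with an element $q\notin S(H)$ such that $\epsilon(q)=1$ and
\begin{equation}\label{eq:q}
q_{(1)}\ot qq_{(2)}=q\ot q=q_{(1)}\ot q_{(2)}q .
\end{equation}
\end{lemma}

\begin{proof}
Let $H_0$ be the free Hopf algebra on the $2\times2$ matrix coalgebra, with generating matrix $U=(u_{ij})$. Its antipode is injective but not surjective \cite{Tak,Nic}. Since the $u_{ij}$ and $S(H_0)$ generate $H_0$, some $u_{lm}$ lies outside $S(H_0)$. The map $a\mapsto U^{-1}(a\ot1)U$, followed by the flip, makes $\Mat_2(k)$ a left $H_0$-comodule algebra with coefficients $S(u_{ij})u_{lm}$. These do not all lie in the subalgebra $S(H_0)$, because $u_{lm}=\sum_jS^2(u_{j1})S(u_{1j})u_{lm}$.

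Consider the algebra $D=kS_3\cong k\times k\times\Mat_2(k)$. It is a left comodule algebra over $kS_3$ by the comultiplication, and over $H_0$ by the coaction above on $\Mat_2(k)$ and the trivial one on $k\times k$. Let $\lambda\colon D\to H\ot D$ be the universal coaction of a Hopf algebra on $D$; that is, $H$ is the Hopf envelope of the coendomorphism bialgebra of \cite{Tam}. Both coactions are induced from $\lambda$, by Hopf algebra maps $H\to kS_3$ and $H\to H_0$.

Let $\chi$ be the augmentation of $D$ and $t$ its normalized integral. The algebra map $\kappa=(\id\ot\chi)\lambda\colon D\to H$ is left colinear. Put $q=\kappa(t)$. Then $\epsilon(q)=1$, and \eqref{eq:q} follows from $\Delta(q)=(\id\ot\kappa)\lambda(t)$ and $ta=at=\chi(a)t$.

Over $kS_3$, the element $t$ generates the comodule $D$, and $\ker\chi$ contains no nonzero subcomodule. The same is then true over $H$. So the subcoalgebra generated by $q$ is the whole coefficient space of $D$. If $q$ were in the subcoalgebra $S(H)$, all coefficients of $D$ would be as well. Their images in $H_0$ would then lie in $S(H_0)$, a contradiction.
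\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}(i)]
We check that $r=q$ satisfies \eqref{eq:axioms}. From \eqref{eq:q} we get $S(q)q=q$ and $qS(q)=q_{(1)}S(qq_{(2)})=S(q)$. Hence
\[
q_{(1)}\ot q_{(2)}S(q)=q_{(1)}\ot q_{(2)}qS(q)=q\ot qS(q).
\]
Next, apply $\id\ot\Delta$ to the first equality in \eqref{eq:q}, and then $a\ot b\ot c\mapsto aS(b)\ot c$. This gives
\[
qS(q_{(1)})\ot q_{(2)}=S(q_{(1)})\ot q_{(2)}q=S(q)\ot q=qS(q)\ot q .
\]
So $q$ defines a $1$-dimensional partial comodule $k_q$. It violates \eqref{eq:imS}, since $S(q)q=q\notin S(H)$.
\end{proof}

The next proposition, with Theorem \ref{th:A}(i), gives the first row of Theorem \ref{th:B} and completes its proof.

\begin{proposition}
For every $n\geq2$, some Hopf algebra has a simple partial comodule of dimension $n$ that is not standard.
\end{proposition}

\begin{proof}
Let $M_1$ be the partial comodule of Proposition \ref{pr:ab} for $(a,b)=(n,1)$, over a Hopf algebra $H_1$. Let $M_2=k_q$, over the Hopf algebra $H_2$ of Lemma \ref{le:q}. Then $M=M_1\ot M_2$ is a partial comodule over $H_1\ot H_2$. It is simple, because its corestriction to $H_1$ is $M_1$. Applying the counit of $H_1$ to $\bar rr$ gives $\id\ot q$. So \eqref{eq:imS} fails and $M$ is not right standard.

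The minimal dilation of $M$ is the tensor product of those of $M_1$ and $M_2$, and $V=V_1\ot V_2$ in the obvious notation. If $M$ were left standard, Proposition \ref{pr:nec} would give a character $\chi$ of $B$ and $v_i\in V_i$ with $\chi(v_1\ot v_2)\neq0$. Since $1\in V_1$, there is $j\geq1$ with $V_1^j=B_1\cong\Mat_n(k)\ot kF$, and then $B_1\ot v_2^j\subseteq B$. For each off-diagonal matrix unit $m_{il}$, the element $m_{il}\ot v_2^j$ has square zero, so $\chi$ kills it. As $n\geq2$, the off-diagonal matrix units generate $B_1$ as a right ideal. Hence $\chi$ vanishes on $B_1\ot v_2^{2j}$, which contains $(v_1\ot v_2)^{2j}$. This is a contradiction.
\end{proof}

\end{document}
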